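\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathcal P}

\title{When chordless cycles have odd and sparse lengths,\\ large tree-width remains a local phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph of sufficiently large tree-width contains $K_{s,s}$, a long even chordless cycle, or chordless cycles whose lengths form a Hilbert cube of large dimension. With a complementary construction, this shows that tree-width is a local parameter for the graphs whose chordless cycles all have a power of~$b$ as their length if and only if $b$ is odd.
\end{abstract}

\section{Introduction}

Following Wei\ss{}auer~\cite{W}, say that tree-width is \emph{local} for a class of graphs if for every~$c$ there are $k$ and~$r$ such that every graph of tree-width~$>k$ in the class has a subgraph of order~$\le r$ and tree-width~$\ge c$. Otherwise tree-width is \emph{global} for the class.

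A \emph{hole} is a chordless cycle, always of length at least~$4$. Given a set~$L$ of positive integers, call a graph \emph{$L$-holed} if the lengths of all its holes lie in~$L$. Wei\ss{}auer proved that if $L$ is finite, then
\begin{equation}\label{eq:local}
\forall s\ \exists k:\ \text{every $L$-holed graph of tree-width $\ge k$ has a $K_{s,s}$ subgraph.}
\end{equation}
So tree-width is local for these classes, and he asked for which other classes it is local. We study this question for infinite sets~$L$.

Chudnovsky and Maier~\cite{CM} showed that for finite~$L$, the number~$k$ in~\eqref{eq:local} need only depend on $s$ and~$|L|$. In the other direction, Sintiari and Trotignon~\cite{ST} constructed $K_4$-free graphs of large tree-width whose holes are all long and odd. Hence tree-width is global when $L$ consists of all odd numbers. Our main result shows that in every example of this kind, the hole lengths have a rich additive structure. A \emph{$d$-cube} (or Hilbert cube of dimension~$d$) is a set
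\[
\Bigl\{a+\sum_{i\in J}\delta_i \;:\; J\subseteq\{1,\dots,d\}\Bigr\},
\]
where $a,\delta_1,\dots,\delta_d$ are positive integers, not necessarily distinct.

\begin{theorem}\label{main}
For all $\ell$, $s$ and~$d$ there is a~$k$ such that every graph~$G$ of tree-width~$\ge k$ satisfies one of the following:
\begin{itemize}
\item $G$ contains $K_{s,s}$ as a subgraph;
\item $G$ has an even hole of length~$>\ell$;
\item the set of hole lengths of~$G$ contains a $d$-cube.
\end{itemize}
\end{theorem}

Call $L$ \emph{sparse} if for some~$d$ it contains no $d$-cube. Sidon sets are sparse, since they contain no $2$-cube. So is every set with a bounded number of members in each interval $[x,2x]$: if $M$ is the largest member of a $d$-cube, then subtracting the $\delta_i$ in increasing order gives more than $d/2$ members in $[M/2,M]$.

\begin{corollary}\label{cor:local}
If $L$ is sparse and has only finitely many even members, then \eqref{eq:local} holds. In particular, tree-width is local for $L$-holed graphs.
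\end{corollary}

One might hope that for very thin sets~$L$ the parity assumption can be dropped. No growth condition on~$L$ achieves this. Let $\nu(n)$ be the exponent of~$2$ in~$n$, and call $L$ \emph{steady} if $\nu$ takes the same value on all but finitely many members of~$L$. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them.

\begin{theorem}\label{construction}
Suppose that $L$ is not steady. Then for all $k$ and~$r$ there is a $K_4$-free $L$-holed graph of tree-width~$\ge k$ which has no hole of length~$\le r$ and no two anticomplete holes.
\end{theorem}

Any $r$ vertices of such a graph induce a $K_4$-free chordal graph, which has tree-width at most~$2$. So tree-width is global whenever $L$ is not steady. For example, it is global for the factorials and for the Fibonacci numbers, but local for the numbers $2^n-1$. For powers we obtain a dichotomy.

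\begin{corollary}
Let $b\ge2$ and $L=\{b,b^2,b^3,\dots\}$. Tree-width is local for $L$-holed graphs if and only if $b$ is odd.
\end{corollary}

Steadiness is not an artefact of our construction. By the Grid Minor Theorem, a graph of large tree-width has two disjoint subgraphs of large tree-width. Steadiness is exactly the condition under which the induced version of this fact holds.

\begin{theorem}\label{splitting}
A set~$L$ is steady if and only if for all $s$ and~$c$ there is a~$k$ such that every $L$-holed graph of tree-width~$\ge k$ has a $K_{s,s}$ subgraph or two anticomplete vertex sets, each inducing a subgraph of tree-width~$\ge c$.
\end{theorem}

These results stop short of classifying all sets~$L$ for which tree-width is local. After fixing notation in Section~\ref{sec:notation}, we prove Theorems~\ref{main}, \ref{construction} and~\ref{splitting} in Sections~\ref{sec:main}, \ref{sec:construction} and~\ref{sec:splitting}. The cases we leave undecided are discussed in Section~\ref{sec:open}.

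\section{Notation and definitions}\label{sec:notation}

Graphs are finite and simple. A graph is \emph{$F$-free} if it has no subgraph, induced or not, isomorphic to~$F$. The length of a path~$P$ is its number of edges, written~$\|P\|$.

A \emph{theta} in~$G$ is an induced subgraph consisting of two non-adjacent vertices and three internally disjoint paths between them. Any two of these paths form a hole. Two of the paths have the same parity, so one of the three holes is even.

We call the vertices of a rooted tree \emph{nodes}. Two distinct nodes are \emph{incomparable} if neither is an ancestor of the other.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Fix $s$ and~$\ell$, where we may assume $\ell\ge4$. Call a graph \emph{admissible} if it is $K_{s,s}$-free and has no even hole of length~$>\ell$. In an admissible graph, no theta has all three holes longer than~$\ell$.

The proof has three steps. We begin by finding two vertices that are far apart and highly connected to each other.

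\begin{lemma}\label{pair}
For every~$N$ there is a~$k$ such that every admissible graph of tree-width~$\ge k$ has an induced subgraph in which two vertices at distance~$>\ell+2$ are joined by $N$ internally disjoint paths.
\end{lemma}

From these paths we grow a tree along a single path. An \emph{$n$-espalier} in~$G$ consists of an induced tree~$T$ with root~$u$ and an induced path $P=p_1\dots p_M$ disjoint from~$T$. Every node of depth less than~$3$ has $n$ children, the nodes of depth~$3$ are leaves, and the following hold.
\begin{itemize}
\item[(E1)] The root has no neighbour on~$P$, and every other node has one.
\item[(E2)] If two incomparable nodes have neighbours $p_i$ and~$p_j$ respectively, then $|i-j|>\ell$.
\item[(E3)] If $z$ is a child of $y\ne u$, then the last neighbour of~$z$ on~$P$ comes at least four steps after the last neighbour of~$y$.
\end{itemize}

\begin{lemma}\label{espalier}
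For every~$n$ there is an~$N$ such that every admissible graph in which two vertices at distance~$>\ell+2$ are joined by $N$ internally disjoint paths contains an $n$-espalier.
\end{lemma}

Finally, an espalier yields a hole with many independent shortcuts.

\begin{lemma}\label{cube}
If an admissible graph contains a $3(d+2)$-espalier, then its set of hole lengths contains a $d$-cube.
\end{lemma}

Together, the three lemmas give Theorem~\ref{main}.

\subsection{Proof of Lemma~\ref{pair}}

We use the following consequence of the theorem on strong blocks of Abrishami, Alecu, Chudnovsky, Hajebi and Spirkl.

\begin{theorem}[\cite{VII}]\label{blocks}
For all $t$ and~$m$ there is a~$k$ such that the following holds. Let $G$ have tree-width~$\ge k$ and no induced subgraph isomorphic to $K_t$, to $K_{t,t}$, to a subdivision of the $t\times t$ wall, or to the line graph of such a subdivision. Then $G$ has $m$ vertices any two of which are joined by $m$ internally disjoint paths.
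\end{theorem}

Dvo\v{r}\'ak~\cite{D} proved that the $K_{s,s}$-free graphs with no induced subdivision of a fixed graph have bounded expansion. This applies to admissible graphs, since they exclude all induced subdivisions of a theta with three long paths. By a theorem of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO}, classes of bounded expansion are uniformly quasi-wide. In our setting this means the following.

\begin{theorem}[\cite{D,NO}]\label{wide}
For every~$r$ there is a~$c$ such that for every~$m$ there is an~$N$ with the following property. If $G$ is admissible and $W\subseteq V(G)$ has size~$\ge N$, then for some set~$S$ of at most $c$ vertices, $W\setminus S$ contains $m$ vertices at pairwise distance~$>r$ in $G-S$.
\end{theorem}

For large~$t$, every subdivision of the $t\times t$ wall contains a theta with three long paths, and hence an even hole of length~$>\ell$. Its line graph has a hole of the same length. So Theorem~\ref{blocks} applies to admissible graphs.

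Apply it with $m$ large, and apply Theorem~\ref{wide} with $r=\ell+2$ to the resulting $m$ vertices. Two of them are at distance~$>\ell+2$ in $G-S$, where $|S|\le c$. At least $m-c\ge N$ of the paths between them avoid~$S$. \qed

\subsection{Proof of Lemma~\ref{espalier}}

Among many paths leaving a vertex, we will find many whose first vertices have neighbours on the other paths. This idea was used in~\cite{VIII,XIX} to find induced trees in graphs without thetas. We derive the form we need from the three-in-a-tree theorem of Chudnovsky and Seymour.

An \emph{extended strip decomposition} of $(G,Z)$, where $Z\subseteq V(G)$, consists of a graph~$H$, a partition of~$V(G)$ into possibly empty sets~$\eta(o)$ indexed by the vertices, edges and triangles~$o$ of~$H$, and a set $\eta(e,x)\subseteq\eta(e)$ for each edge~$e$ and each end~$x$ of~$e$. It satisfies three conditions.
\begin{itemize}
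\item For distinct edges $e,f$ with a common end~$x$, every vertex of $\eta(e,x)$ is adjacent to every vertex of $\eta(f,x)$.
\item Every other edge of~$G$ between two parts joins $\eta(x)$ to $\eta(e,x)$ for an edge~$e$ at~$x$, or joins $\eta(xyz)$ to $\eta(xy,x)\cap\eta(xy,y)$ for a triangle~$xyz$.
\item For every $z\in Z$ there is a vertex~$x$ of degree one in~$H$ whose edge~$e$ satisfies $\eta(e,x)=\{z\}$.
\end{itemize}

\begin{theorem}[\cite{CS}]\label{three}
Let $G$ be connected and $Z\subseteq V(G)$ with $|Z|\ge2$. If no induced tree in~$G$ contains three vertices of~$Z$, then $(G,Z)$ has an extended strip decomposition.
\end{theorem}

Let $G$ be as in the lemma, and let $u,v$ be the two given vertices. A \emph{fan} is a set~$\PP$ of disjoint induced paths in $G-v$, each oriented so that its last vertex, and no other, is adjacent to~$v$. Write $G[\PP]$ for the subgraph induced by the vertices of these paths.

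A vertex~$w$ \emph{sees}~$\PP$ if it lies on no path of~$\PP$, has a neighbour on each of them, and is at distance~$>\ell$ from~$v$. In that case, let $w_P$ be the last neighbour of~$w$ on $P\in\PP$. The \emph{tail} of~$P$ is its final segment starting at~$w_P$.

\medskip
\emph{Claim 1.} Let $w$ see~$\PP$. Suppose that the vertices~$w_P$ are at pairwise distance~$>\ell$ in~$G[\PP]$, and that no $w_P$ has a neighbour on the tail of another path. Then $|\PP|\le18s+12$.

\begin{proof}[Proof of Claim 1]
We may assume $|\PP|\ge2$. Let $G'$ be induced by $v$ and the tails, and let $Z=\{w_P:P\in\PP\}$. The neighbours of~$w$ in~$G'$ are exactly the vertices of~$Z$. In~$G'$, these have degree one and are at pairwise distance~$>\ell$. A minimal induced tree of~$G'$ containing three of them would, together with~$w$, form a theta whose holes are all longer than~$\ell$. So $(G',Z)$ has an extended strip decomposition $(H,\eta)$.

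For each non-isolated vertex~$x$ of~$H$, choose an edge~$e_x$ at~$x$ with $\eta(e_x,x)$ largest. Let $S_x$ be the union of the sets $\eta(e,x)$ with $e\ne e_x$, and put $S_x=\emptyset$ if $x$ is isolated. The sets $\eta(e,x)$ are completely joined to each other and $G$ is $K_{s,s}$-free, so $|S_x|\le3s$.

Let $v\in\eta(o)$, and let $X$ be the set of the at most three vertices of~$o$. Let $E_0$ consist of the edges of~$H$ inside~$X$ and the edges~$e_x$ with $x\in X$. Let $S$ be the union of the sets~$S_x$ over all ends~$x$ of edges in~$E_0$. Then $|E_0|\le6$ and $|S|\le18s$. At most $12$ vertices of~$Z$ lie in sets $\eta(e)$ with $e\in E_0$. It thus suffices to show that every path in~$G'$ from~$v$ to a set $\eta(f)$, with $f$ an edge outside~$E_0$, meets $S\setminus\{v\}$.

Suppose that some such path does not, and let $b\in\eta(f)$ be its first vertex in a set of this kind. If no earlier vertex lies in a set indexed by an edge, then the predecessor of~$b$ lies in~$\eta(o)$. So $b\in\eta(f,x)$ for some $x\in X$. Since $f\ne e_x$, we get $b\in S$, a contradiction.

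Otherwise let $a\in\eta(e)$ be the last vertex before~$b$ that lies in a set indexed by an edge. Then $e\in E_0$. The vertices between $a$ and~$b$, if any, lie in a single set indexed by a vertex or a triangle. In every case, $e$ and~$f$ have a common end~$x$ with $a\in\eta(e,x)$ and $b\in\eta(f,x)$. As $b\notin S$, we have $f=e_x$. Hence $x\notin X$ and $a\in S_x\subseteq S$. This forces $a=v$. But then $o=e$ and $x\in X$, again a contradiction.
\end{proof}

\emph{Claim 2.} For every~$m$, if $w$ sees a sufficiently large fan, then that fan has a subset $\mathcal Q=\{Q_1,\dots,Q_{n+m}\}$ such that
\begin{itemize}
\item[(a)] the vertices $w_{Q_i}$ are at pairwise distance~$>\ell+6$ in $G[\mathcal Q]$;
\item[(b)] for $i<j$, the vertex $w_{Q_i}$ has a neighbour on~$Q_j$ at least $\ell+6$ steps after~$w_{Q_j}$.
\end{itemize}

\begin{proof}[Proof of Claim 2]
Call the fan~$\PP$. Apply Theorem~\ref{wide} to the vertices~$w_P$ in~$G[\PP]$, and discard the paths that meet the deleted set. This leaves a large fan satisfying~(a).

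Write $Q\to P$ if $w_Q$ has a neighbour on the tail of~$P$. By Claim~1, any $18s+13$ of the remaining paths include two distinct ones with $Q\to P$. By Ramsey's theorem, there are $Q_1,\dots,Q_{n+m}$ with $Q_i\to Q_j$ for all $i<j$. Now (b) follows from~(a).
\end{proof}

We may assume that the $N$ given paths are induced. Their interiors then form a fan seen by~$u$. We grow~$T$ from~$u$, maintaining a fan that is seen by all nodes of depth at most~$2$ constructed so far.

To give such a node~$w$ its children, apply Claim~2 to $w$ and the current fan. Take $w_{Q_1},\dots,w_{Q_n}$ as the children and $\{Q_{n+1},\dots,Q_{n+m}\}$ as the new fan. The children have neighbours on all its paths by~(b), and nodes of depth at most~$2$ are at distance~$>\ell$ from~$v$. If $N$ is large enough, we can do this $1+n+n^2$ times and keep at least one path. Let $P$ be this path without its first vertex. Then $P$ is disjoint from~$T$, and (b) gives (E1) and~(E3).

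Let $a,b$ be incomparable nodes. They lie in the subtrees of distinct children $y,y'$ of some node~$w$. Both subtrees, and~$P$, lie in the graph $G[\mathcal Q]$ from the step at~$w$. Also $a$ and~$b$ are within two tree edges of $y$ and~$y'$ respectively. By~(a), the nodes $a$ and~$b$ are non-adjacent and satisfy~(E2).

Now let $b$ have parent~$c$, and let $w$ be a proper ancestor of~$c$. Then $b=c_Q$ for some path~$Q$. By repeated use of~(b), $c_Q$ comes strictly after~$w_Q$ on~$Q$. So $b$ is not adjacent to~$w$. Hence $T$ is induced. \qed

\subsection{Proof of Lemma~\ref{cube}}

Let $(T,P)$ be the espalier, with root~$u$. For $R\subseteq V(P)$, say recursively that a node $w\ne u$ \emph{reaches}~$R$ if $w$ has a neighbour in~$R$, or if at least two children of~$w$ reach~$R$.

Let $x$ be a child of~$u$, and let $T_x$ be the subtree rooted at~$x$. Let $\alpha$ be least such that $x$ reaches $\{p_1,\dots,p_\alpha\}$, and let $\beta$ be largest such that $x$ reaches $\{p_\beta,\dots,p_M\}$. By extremality, $p_\alpha$ and~$p_\beta$ both have neighbours in~$T_x$. The interval $I(x)=\{p_\alpha,\dots,p_\beta\}$ contains all neighbours of~$x$ on~$P$.

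\medskip
\emph{Claim.} No vertex of~$P$ lies in four of the intervals~$I(x)$.

\begin{proof}[Proof of Claim]
Suppose that $p$ does, and let $R$ and~$R'$ be the parts of~$P$ on the two sides of~$p$. By~(E2), $p$ has a neighbour in at most one subtree~$T_x$. So at least three children of~$u$ reach both $R$ and~$R'$ and are not adjacent to~$p$. By symmetry, we may assume that two of them, $x$ and~$x'$, have neighbours in~$R$.

We construct descending paths $A$ from~$x$ and $B$ from~$x'$ in~$T$, and a subpath~$Q$ of~$R$, with these properties:
\begin{itemize}
\item the last node of~$A$ reaches~$R'$, and no other node of~$A$ has a neighbour in~$R'$; the same holds for~$B$;
\item there are exactly two edges between $Q$ and $A\cup B$, one from an end of~$Q$ to~$A$ and one from the other end to~$B$.
\end{itemize}
Start with $A=x$, $B=x'$, and a shortest subpath~$Q$ of~$R$ from a neighbour of~$x$ to a neighbour of~$x'$.

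Suppose that the last node of~$A$ has no neighbour in~$R'$. Then two of its children reach~$R'$. By~(E2), one of these, say~$y$, is not adjacent to the end of~$Q$ that is joined to~$A$. Append $y$ to~$A$. If $y$ has a neighbour on~$Q$, shorten~$Q$ so that it starts at the neighbour of~$y$ closest to the end joined to~$B$. The two properties are preserved. Treat $B$ in the same way.

Eventually the last nodes of both $A$ and~$B$ have neighbours in~$R'$. Let $Q'$ be a shortest subpath of~$R'$ from a neighbour of one to a neighbour of the other. Let $a\in A$ and $b\in B$ be the nodes adjacent to the ends of~$Q$. Then $A\cup B\cup Q\cup Q'\cup\{u\}$ induces a theta, whose three $a$--$b$ paths pass through $u$, $Q$ and~$Q'$. By~(E2), both $Q$ and~$Q'$ have length~$>\ell$. So all three holes of this theta are longer than~$\ell$, a contradiction.
\end{proof}

By the claim, the intervals can be split into three families of pairwise disjoint intervals. Hence $u$ has children $x_0,\dots,x_{d+1}$ whose intervals are disjoint and occur in this order along~$P$. Let $C$ be the hole formed by $x_0ux_{d+1}$ and the subpath of~$P$ from the last neighbour of~$x_0$ to the first neighbour of~$x_{d+1}$.

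Let $1\le i\le d$. The node~$x_i$ reaches neither the part of~$P$ before~$I(x_i)$ nor the part after it. Each of these parts is therefore reached by at most one child of~$x_i$, so some child~$y_i$ reaches neither. Likewise, some child~$z_i$ of~$y_i$ reaches neither. Thus all neighbours of $y_i$ and~$z_i$ on~$P$ lie in~$I(x_i)$.

Let $f_i$ and~$g_i$ be the first and the last of these neighbours. By~(E3), the subpath $f_iPg_i$ has length at least~$4$. A shortest $f_i$--$g_i$ path~$D_i$ with interior in $\{y_i,z_i\}$ has length at most~$3$. So $\delta_i=\|f_iPg_i\|-\|D_i\|$ is positive.

Since $T$ is induced, the sets $\{y_i,z_i\}$ are anticomplete to each other and to $\{x_0,u,x_{d+1}\}$. For any $J\subseteq\{1,\dots,d\}$, replacing $f_iPg_i$ by~$D_i$ for all $i\in J$ therefore turns~$C$ into a hole of length $|C|-\sum_{i\in J}\delta_i$. These lengths form a $d$-cube. \qed

\section{Proof of Theorem~\ref{construction}}\label{sec:construction}

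Our graphs consist of a path and $k$ further vertices whose neighbours interleave at ever finer scales. This pattern is due to Bonamy et al.~\cite{B}. Our task is to choose the attachments and spacings so that every hole has a permitted length.

Let $\gamma(t)$ be the greatest common divisor of $L\cap[t,\infty)$. Since $L$ is not steady, for every~$t$ infinitely many $n\in L$ satisfy $\nu(n)>\nu(\gamma(t))$. So $L$ contains arbitrarily large multiples of~$2\gamma(t)$.

For $j=k,k-1,\dots,1$ we choose integers $h_j\ge t_j\ge r+4$ and a finite set $A_j\subseteq L\cap[t_j,\infty)$, with $2h_j\in A_j$ and $\gcd(A_j)=\gamma(t_j)$, such that for $j<k$:
\begin{equation}\label{eq:sums}
\text{every member of $A_j\cup\{h_j\}$ is $2h_{j+1}$ plus a sum of members of~$A_{j+1}$.}
\end{equation}
The sum may be empty or have repeated terms.

For $j=k$ this is possible because $L$ has infinitely many even members. Given the choices for $j+1$, every sufficiently large multiple of $\gamma(t_{j+1})$ has the form required in~\eqref{eq:sums}. Choose $t_j\ge t_{j+1}$ so that this holds from~$t_j$ on. Then choose a multiple $2h_j\in L$ of $2\gamma(t_{j+1})$ with $h_j\ge t_j$, and any set~$A_j$ as above.

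Next we define disjoint sets $X_1,\dots,X_k$ of integers such that consecutive members of $Y_j=X_1\cup\dots\cup X_j$ differ by a member of $A_j\cup\{h_j\}$. Put $X_1=\{0,2h_1,\dots,2kh_1\}$. To obtain $X_{j+1}$, take the numbers $y\pm h_{j+1}$ for all $y\in Y_j$. For consecutive $y<y'$ in~$Y_j$, add numbers leading from $y+h_{j+1}$ to $y'-h_{j+1}$ in steps from~$A_{j+1}$, as \eqref{eq:sums} allows. Then:
\begin{itemize}
\item[(i)] consecutive members of~$X_j$ differ by a member of~$A_j$;
\item[(ii)] for $y\in Y_{j-1}$, the two members of~$Y_j$ next to~$y$ are $y\pm h_j$, and both lie in~$X_j$.
\end{itemize}

Let $G$ consist of a path~$P$ on a sufficiently long interval of integers and an independent set of \emph{hubs} $v_1,\dots,v_k$. Join $v_j$ to $x-1$, $x$ and $x+1$ for every $x\in X_j$. Members of~$Y_k$ are at least~$4$ apart, so no vertex is adjacent to two hubs. Clearly $G$ is $K_4$-free. The set~$X_1$ marks off $k$ disjoint subpaths of~$P$ that each meet every~$X_j$. So $G$ has a $K_{k,k}$ minor, and tree-width at least~$k$.

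Let $C$ be a hole. It contains a hub. If $v_i\in C$, then $C$ avoids~$X_i$, as otherwise it would contain a triangle. The hubs on~$C$ therefore cut it into \emph{arcs} of the form
\[
v_i,\ x+1,\ x+2,\ \dots,\ x'-1,\ v_{i'}\qquad(x\in X_i,\ x'\in X_{i'}),
\]
and such an arc has length $x'-x$. Let $j=j(C)$ be the largest index of a hub on~$C$. No member of~$X_j$ lies strictly between $x$ and~$x'$.

If $v_j$ is the only hub on~$C$, then $|C|\in A_j$ by~(i). Otherwise $C$ contains some $v_i$ with $i<j$. By~(ii), both arcs at~$v_i$ end in~$v_j$ and have length~$h_j$. So $|C|=2h_j\in A_j$. In both cases $|C|\in L$ and $|C|>r$.

Finally, let $C$ and~$C'$ be disjoint holes, say with $j(C)<j(C')$. By~(ii), every arc of~$C$ contains a member of~$X_{j(C')}$. So $v_{j(C')}$ has a neighbour on~$C$, and the two holes are not anticomplete. \qed

\section{Anticomplete subgraphs of large tree-width}\label{sec:splitting}

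Chudnovsky, Hajebi and Spirkl determined the obstructions to finding two anticomplete subgraphs of large tree-width. An \emph{ample interrupted $m$-constellation} consists of an induced path~$P$ and an independent set $\{x_1,\dots,x_m\}$ outside~$P$ such that
\begin{itemize}
\item every $x_i$ has a neighbour on~$P$, and no vertex of~$P$ is adjacent to two of them;
\item for $i<j<h$, every subpath of~$P$ from a neighbour of~$x_i$ to a neighbour of~$x_j$ contains a neighbour of~$x_h$.
\end{itemize}

\begin{theorem}[\cite{XVII}]\label{anticomplete}
For all $t$, $c$ and~$m$, every graph of sufficiently large tree-width contains $K_t$, an induced $K_{t,t}$, an ample interrupted $m$-constellation, or two anticomplete sets each inducing a subgraph of tree-width~$\ge c$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{splitting}]
Suppose that $L$ is not steady. For $r=6$, the graphs of Theorem~\ref{construction} are $K_{3,3}$-free. Each of their induced subgraphs of tree-width~$\ge3$ contains a hole, so the property fails for $s=c=3$.

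Now let $L$ be steady. Choose a power~$q$ of~$2$ and an integer $\ell\ge4$ such that every member of~$L$ above~$\ell$ is congruent to~$q$ modulo~$2q$. Choose $m$ with $2^{m-8}>\ell$. By Theorem~\ref{anticomplete}, it suffices to show that no ample interrupted $m$-constellation is $L$-holed. Suppose that one is.

For $i<j$, an \emph{$ij$-link} is a minimal subpath of~$P$ from a neighbour of~$x_i$ to a neighbour of~$x_j$. If $j<m$, every $ij$-link contains two edge-disjoint links whose larger index is $j+1$. So every $ij$-link has length at least $2^{m-j}$, which exceeds~$\ell$ when $j\le8$.

For the same reason, there are four edge-disjoint links with larger index~$4$. Their interiors are pairwise anticomplete, and each contains neighbours of $x_5,\dots,x_8$. Hence for $5\le i<j\le8$ there are four pairwise anticomplete $ij$-links.

Two anticomplete $ij$-links $R,R'$ form a hole with $x_i$ and~$x_j$, so
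\[
(\|R\|+2)+(\|R'\|+2)\equiv q\pmod{2q}.
\]
Distinct $ij$-links are edge-disjoint, so every $ij$-link~$R$ is anticomplete to two of our four. Adding the congruences for $R$ with each of these two, and subtracting the one for the two together, gives $2(\|R\|+2)\equiv q\pmod{2q}$. Thus $q$ is even and
\begin{equation}\label{eq:link}
\|R\|+2\equiv q/2\pmod q\qquad\text{for every $ij$-link $R$ with $5\le i<j\le8$.}
\end{equation}

Fix a $56$-link~$R$. Let $e$ be the distance along~$R$ between the first and the last neighbour of~$x_7$. The parts of~$R$ before and after this stretch are a $57$-link and a $67$-link. Applying \eqref{eq:link} to all three links gives
\begin{equation}\label{eq:half}
e-2\equiv q/2\pmod q.
\end{equation}

These two outer links both contain neighbours of~$x_8$. The neighbours of~$x_8$ on~$R$ split those of~$x_7$ into consecutive non-empty groups $B_1,\dots,B_t$. Let $e_i$ be the distance from the first to the last vertex of~$B_i$. The nearest neighbours of~$x_8$ on either side of~$B_i$ determine a hole through~$x_8$. Its length is $\|R'\|+e_i+\|R''\|+2>\ell$, where $R'$ and~$R''$ are $78$-links. By~\eqref{eq:link}, $q$ divides $e_i-2$.

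Let $g_i$ be the distance from the last vertex of~$B_i$ to the first vertex of~$B_{i+1}$. This gap contains a $78$-link, so with~$x_7$ it forms a hole of length $g_i+2>\ell$. Hence $q$ divides $g_i+2$. Therefore
\[
e-2=\sum_{i=1}^{t}(e_i-2)+\sum_{i=1}^{t-1}(g_i+2)\equiv0\pmod q,
\]
which contradicts~\eqref{eq:half}.
\end{proof}

\section{Open problems}\label{sec:open}

By Theorem~\ref{construction}, locality can only hold for steady sets. Among these, Corollary~\ref{cor:local} does not cover the sets that are not sparse, or those whose members are almost all even.
\begin{enumerate}
\item Suppose that $L$ has a bounded number of members in each interval $[x,2x]$. Is tree-width local for $L$-holed graphs whenever $L$ is steady? A first case is $L=\{2\cdot3^n:n\ge1\}$.
\item Is tree-width local for graphs all of whose holes have prime length?
\item Can $k$ in Theorem~\ref{main} be taken polynomial in~$d$, for fixed $\ell$ and~$s$?
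\end{enumerate}

\end{document}
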